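\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\O{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\p{{\mathfrak p}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Vol{{\rm Vol}}
\def\diag{{\rm diag}}
\def\eps{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution on Hilbert modular varieties]
{Equidistribution on Hilbert modular varieties\\ by counting pairs of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short unconditional proof that Heegner points, and the compact
flats that generalize closed geodesics, are equidistributed on the Hilbert
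modular variety of a totally real field of class number 1. P.~B.~Cohen proved
this subject to subconvexity estimates, and A.~Venkatesh proved it
unconditionally. Our argument needs no theta lift, period formula or
subconvexity estimate. We write the variance as a character sum over the
integral matrices of a given determinant, and bound this sum using
H\"older's inequality and Weil's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

In this paper, we combine an exact count of pairs of binary quadratic forms
with the slow divergence of nearby horocycles to prove the Hilbert modular
version of Duke's equidistribution theorem. The original theorem \cite{Du} is
the case of the base field $\Q$.

Let $F$ be a totally real field of degree $g\ge1$ and class number 1, with
ring of integers $\O$. We embed $F$ in the ring $\R^g$ and put
$N(x)=x_1\cdots x_g$ for $x\in\R^g$. Let $\HH$ be the upper half plane,
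$\Gamma=\SL(2,\O)$ and $Y=\Gamma\backslash\HH^g$. Let $\mu_g$ be the invariant
volume on $Y$, normalized to have total mass 1.

Suppose that $\Delta\in\O$ generates the relative discriminant of the
quadratic extension $L=F(\sqrt\Delta)$, and put $D=|N(\Delta)|$. The group
$\Gamma$ acts on the set of binary quadratic forms
$$
W_\Delta=\{q=(\alpha,\beta,\gamma)\in\O^3:\ \beta^2-4\alpha\gamma=\Delta\}.
$$
The polynomial $\alpha_jz^2+\beta_jz+\gamma_j$ determines a subset of $\HH$:
its root if $\Delta_j<0$, and the geodesic joining its roots if $\Delta_j>0$.
Let $C_q\subset\HH^g$ be the product of these subsets, and let $\sigma_q$ be the
corresponding product of unit masses and arc lengths. The quotient
$\Gamma_q\backslash C_q$ by the stabilizer of $q$ is compact. Projecting its
measure to $Y$ and summing over the $\Gamma$-classes in $W_\Delta$, we get a
measure $\nu_\Delta$ on $Y$ of finite total mass $m_\Delta$.

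For $\Delta$ totally negative, the images of the $C_q$ form the set
$\Lambda_\Delta$ of Heegner points. For $\Delta$ totally positive, they form a
family ${\mathcal G}_\Delta$ of compact flats of dimension $g$. As $C_q$
determines $q$ up to sign, $\nu_\Delta$ is twice the counting measure on
$\Lambda_\Delta$ in the first case, and twice the volume on the union of the
flats in the second.

\begin{theorem}\label{main}
As $D\to\infty$, the measures $\nu_\Delta/m_\Delta$ converge weakly to $\mu_g$.
In particular, if $\Omega$ is a region with smooth boundary in a fundamental
domain for $\Gamma$, then
$$
\frac{{\rm Card}(\Lambda_\Delta\cap\Omega)}{{\rm Card}(\Lambda_\Delta)}
\longrightarrow\mu_g(\Omega),\qquad
\frac{\sum_{C\in{\mathcal G}_\Delta}\Vol(C\cap\Omega)}
{\sum_{C\in{\mathcal G}_\Delta}\Vol(C)}\longrightarrow\mu_g(\Omega)
$$
along totally negative and totally positive $\Delta$ respectively.
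\end{theorem}

This is Theorem 1.2 of Cohen \cite{Co}, without its hypothesis of GRH or
subconvexity, and with mixed signs of $\Delta$ allowed. Besides textbook
algebraic number theory, we use three classical facts.

\begin{itemize}
\item[(A)] \emph{Weil's bound} \cite{We}. Let $\psi$ be the quadratic character
of a finite field of odd order $Q$, and let $f$ be a polynomial of degree $k$
having a simple root. Then $|\sum_t\psi(f(t))|\le k\sqrt Q$.
\item[(B)] \emph{The Brauer--Siegel theorem} \cite{Br}. The class number and
regulator of $L$ satisfy $h_L{\rm Reg}_L\gg_{F,\eps}D^{1/2-\eps}$.
\item[(C)] \emph{The Poincar\'e inequality.} If $f$ is smooth and compactly
supported on $Y$, then $\|f-\int f\,d\mu_g\|_2\ll_F\|\nabla^2f\|_2$, where
$\nabla^2$ is the Laplacian. This says only that $0$ is isolated in the spectrum
of $-\nabla^2$, which is discrete below $g/4$ (see \cite{Ef}). No numerical
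bound for the gap is needed.
\end{itemize}

The plan of the proof is the following. In \S\ref{s:2} we express the number
$R(n)$ of classes of pairs of forms in a given relative position as a character
sum over matrices of determinant $\Delta$. In \S\ref{s:3}, the key step, we find
cancellation in such sums. The character is tested there against a function
sampled along pieces of horocycles. Up to a small error there are only
polynomially many pieces of a given length, and a high moment of the character
controls all of them at once. In \S\ref{s:4} we deduce that $R(n)$ is constant
on average. After a computation at the real places in \S\ref{s:5}, this shows
in \S\ref{s:6} that a smoothing of $\nu_\Delta$ has a small Laplacian, and the
theorem follows from (B) and (C). Points and flats are treated together, and no
main term has to be evaluated.

Earlier proofs bound the Weyl sums of cusp forms and of Eisenstein series. Duke
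\cite{Du} and Cohen \cite{Co} use the Maass correspondence and Hecke's
formulae, while Clozel--Ullmo \cite{CU} and Zhang \cite{Zh} use period formulae
of Waldspurger's type. Each then needs a subconvexity estimate. For $F=\Q$ this
comes from the method of Iwaniec \cite{Iw}. In general it is due to Venkatesh
\cite{Ve}, who thereby made the theorem unconditional; see also \cite{BH},
\cite{MV}. Our argument replaces both the period formulae and the subconvexity
estimate. The price is a very small power saving.

Counting pairs of forms is Linnik's idea \cite{Li}. His method uses an upper
bound for the count together with ergodic theory, and requires a place that
splits in $L$. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} use
the real place for this purpose when $F=\Q$ and $\Delta>0$. Exact formulae like
that of \S\ref{s:2} go back to Gross and Zagier \cite{GZ}, and ours may be
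viewed as an elementary case of Jacquet's comparison of torus orbital integrals
\cite{Ja}. Weighted determinant equations are treated by other methods in
\cite{DFI} and \cite{GM}, and twisted sums along horocycles are bounded by
amplification in \cite{Ve} and \cite{FKM}. The use of shifts, H\"older's
inequality and (A) in \S\ref{s:3} is due to Burgess \cite{Bu}. Playing high
moments against a small set of orbit patterns is the idea of Sarnak's proof that
Chowla's conjecture implies M\"obius disjointness \cite{Sa}. Kowalski \cite{Ko}
has shown that Legendre symbols do not correlate with a fixed sequence of zero
entropy. What we add is the power saving form of this argument for horocycles,
and its use to prove Theorem \ref{main}.

Throughout, $D$ is large and $X=D^{1/g}$. Implied constants may depend on $F$, on
$\eps>0$ and on the test functions $\Phi$, $K$, $k$ of
\S\S\ref{s:4}--\ref{s:6}, but not on $\Delta$. For a vector or matrix over
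$\R^g$, we let $\|\cdot\|$ be the largest absolute value of a real coordinate.
By the unit theorem, a fractional ideal of norm $v$ has a generator whose
conjugates all have size $\asymp v^{1/g}$. Similarly, multiplying $\Delta$ by the
square of a unit, which does not change $\nu_\Delta$, we may assume that
$|\Delta_j|\asymp X$ for all $j$.

\section{Classes of pairs of quadratic forms}\label{s:2}

For a place $v$ of $F$, let $\chi_v(x)=(\Delta,x)_v$ be the Hilbert symbol. The
product formula reads
\begin{equation}\label{product}
\prod_\p\chi_\p(x)=\chi_\infty(x):=\prod_{j:\,\Delta_j<0}{\rm sgn}(x_j).
\end{equation}
If $\p\nmid\Delta$, then $\chi_\p(x)=\chi(\p)^{v_\p(x)}$, where $\chi(\p)$ is $1$
for split $\p$ and $-1$ for inert $\p$. If $\p\mid\Delta$, then $\chi_\p$ is
trivial on $1+\Delta\O_\p$. Hence $\psi=\prod_{\p\mid\Delta}\chi_\p$ defines a
character of $(\O/\Delta)^\times$, which we extend by zero to $\O/\Delta$. An odd
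prime factor of $\Delta$ divides it exactly once and contributes the Legendre
symbol to $\psi$. The even part of $\Delta$ divides 8.

Since $\O$ is principal, $\O_L=\O[\omega]$ with $\omega=(\beta_0+\sqrt\Delta)/2$
for some $\beta_0\in\O$. Every form in $W_\Delta$ has $\beta^2\equiv\beta_0^2$
mod 4, so $\beta\equiv\beta_0$ mod 2. We identify the form $q$ with the matrix
$\mat{-\beta}{-2\gamma}{2\alpha}{\beta}$, whose fixed points are its roots. Then
$W_\Delta$ is the set of images of $\sqrt\Delta$ under the $\O$-algebra
embeddings $\O_L\to M_2(\O)$, and $\PGL(2,\O)$ acts on it by conjugation.

To a pair $q,q'\in W_\Delta$ we attach the invariant $n\in\O$ given by
\begin{equation}\label{inv}
\Delta+2n=\tfrac12(qq'+q'q)=\beta\beta'-2\alpha\gamma'-2\alpha'\gamma.
\end{equation}
Let $R(n)$ be the number of $\PGL(2,\O)$-classes of pairs with invariant $n$.
With $\ell=n(n+\Delta)$ and $J=\frac14(qq'-q'q)$, we have
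\begin{equation}\label{rel}
q^2=\Delta,\qquad J^2=\ell,\qquad Jq=-qJ,\qquad q'=q+2q^{-1}(n+J).
\end{equation}
If we use $q$ to identify $F^2$ with $L$, then $J$ acts as $x\mapsto\xi\bar x$
with $\xi\bar\xi=\ell$. In particular $\ell=0$ exactly when $q'=\pm q$.

Call $n\in\O$ \emph{admissible} if $\ell\ne0$ and $\ell_j>0$ whenever
$\Delta_j<0$, and fix such an $n$. The relations (\ref{rel}) define a quaternion
algebra ${\mathcal Q}=(\Delta,\ell)$, split at the real places, with two elements
$q,q'$. The elements $\omega=(\beta_0+q)/2$ and $\omega'=(\beta_0+q')/2$ are
integral and satisfy
$$
\omega\omega'+\omega'\omega=\beta_0(\omega+\omega')+n+(\Delta-\beta_0^2)/2,
$$
so they generate an order ${\mathfrak O}$. A pair with invariant $n$ is the same
as an isomorphism ${\mathcal Q}\to M_2(F)$ taking ${\mathfrak O}$ into $M_2(\O)$.
If ${\mathcal Q}\simeq M_2(F)$, the Skolem--Noether theorem shows that $R(n)$
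counts the homothety classes of ${\mathfrak O}$-stable lattices in $F^2$, all
lattices being free. As $\O$ is principal, this gives $R(n)=\prod_\p R_\p$, where
$R_\p$ is the corresponding number for $F_\p^2$. If we set $R_\p=0$ when
$\chi_\p(\ell)=-1$, the formula also holds for non-split ${\mathcal Q}$, since
${\mathcal Q}$ then ramifies at some finite prime.

Suppose that $\chi_\p(\ell)=1$, and identify $F_\p^2$ with $L_\p$ and $J$ with
$x\mapsto\xi\bar x$ as above. The lattices stable under $\omega$ are the ideals
$y\O_{L,\p}$ with $y\in L_\p^\times$. We have $\omega'-\omega=q^{-1}(n+J)$, and
$\bar x\equiv x$ mod $\sqrt\Delta$ for $x\in\O_{L,\p}$. Hence $y\O_{L,\p}$ is
stable under $\omega'$ if and only if
\begin{equation}\label{stable}
n+\xi\bar y/y\in\sqrt\Delta\,\O_{L,\p}.
\end{equation}

\noindent{\bf Case (i):} Let $\p\nmid\Delta$. Then (\ref{stable}) says that
$\xi\bar y/y$ is integral. If $\p$ is inert, there is one class of ideals, and it
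satisfies this. If $\p=(\pi)$ splits, the classes are represented by
$y=(\pi^k,1)$, $k\in\Z$, and $v_\p(\ell)+1$ of them satisfy it.

\smallskip
\noindent{\bf Case (ii):} Let $\p\mid\Delta$. There are two classes, $y=1$ and
$y=\pi$, where now $\pi$ is a uniformizer of $L_\p$. An order stabilizes some
lattice, so we may choose the identification to make (\ref{stable}) hold for
$y=1$. As $\bar\pi-\pi$ generates $\sqrt\Delta\,\O_{L,\p}$, it then holds for
$y=\pi$ exactly when $\pi\mid\xi$, that is, when $\p\mid n$. If $\p\nmid n$, the
condition $\chi_\p(\ell)=1$ is automatic, because $\ell=n^2(1+\Delta/n)$.

\smallskip
Thus, whatever the value of $\chi_\p(\ell)$,
\begin{equation}\label{local}
R_\p=\begin{cases}
\sum_{k=0}^{v_\p(\ell)}\chi(\p)^k,&\p\nmid\Delta,\\
1,&\p\mid\Delta,\ \p\nmid n,\\
1+\chi_\p(\ell),&\p\mid\Delta,\ \p\mid n.
\end{cases}
\end{equation}

We now rewrite the product of these factors. Let ${\mathcal M}$ be the set of
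matrices $M=\mat abcd\in M_2(\O)$ of determinant $\Delta$, and let
$M_t=\mat1t0\Delta$. We have $M\in\Gamma M_t$ if and only if $(b,d)\equiv t(a,c)$
mod $\Delta$, and these cosets are distinct for distinct $t$ mod $\Delta$. Define
$$
\kappa(M)=\psi(t)\ \text{ if }M\in\Gamma M_t,\qquad
\kappa(M)=0\ \text{ if $M$ is in no such coset.}
$$
At a prime $\p\mid\Delta$, the congruence can be solved with $t$ a unit exactly
when some row $(x,y)$ of $M$ consists of $\p$-adic units, and then $t\equiv y/x$.
Therefore $\kappa=\prod_{\p\mid\Delta}\kappa_\p$, where $\kappa_\p(M)=\chi_\p(xy)$
for such a row and $\kappa_\p(M)=0$ if there is none. In particular, $\kappa$ is
invariant under $M\mapsto M^*=\mat dcba$.

Let $ad=n+\Delta$ and $bc=n$. By (\ref{product}),
$$
w(M):=\chi_\infty(ab)\kappa(M)=\prod_{\p\nmid\Delta}\chi(\p)^{v_\p(ab)}
\prod_{\p\mid\Delta}\chi_\p(ab)\kappa_\p(M).
$$
The factor at $\p\mid\Delta$ is 1 if $\p\nmid ab$, is $\chi_\p(\ell)$ if
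$\p\nmid cd$, and is 0 otherwise. So, for our fixed $n$, the factor at any $\p$
depends only on $v_\p(a)$ and $v_\p(b)$. Summing it over
$0\le v_\p(a)\le v_\p(n+\Delta)$ and $0\le v_\p(b)\le v_\p(n)$ gives exactly
(\ref{local}), since a prime $\p\nmid\Delta$ divides at most one of $n$ and
$n+\Delta$. Finally, $\chi_\infty(ab)=\chi_\infty(cd)$ because $n$ is admissible.
This proves the following formula.

\begin{proposition}\label{prop:pairs}
For admissible $n$,
$$
R(n)=\sideset{}{'}\sum_{M\in{\mathcal M},\ bc=n}w(M),
$$
where the dash means that $a$ and $b$ are each taken modulo units. In this sum
$|w(M)|\le1$ and $w(M^*)=w(M)$.
\end{proposition}

\section{Character sums along horocycles}\label{s:3}

We show in this section that $\kappa$ does not correlate with slowly varying
functions of $M$. Put
$$
r=40g,\qquad H=\lfloor D^{1/(6r(g+1))}\rfloor.
$$
We first check that, for real numbers $c_s$ with $|c_s|\le1$,
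\begin{equation}\label{moment}
\sum_{t\bmod\Delta}\Big(\sum_{s=1}^Hc_s\psi(t+s)\Big)^{2r}\ll DH^r.
\end{equation}
Expand the power as a sum over $s_1,\ldots,s_{2r}$. There are $O(H^r)$ tuples in
which every value is repeated, and each contributes at most $D$. In any other
tuple some value, say $s_1$, occurs only once. Factor $\sum_t\prod_i\psi(t+s_i)$
by the Chinese remainder theorem. Then (A) applies at the primes not dividing
$8\prod_{i>1}(s_1-s_i)$. The rest of $\Delta$ divides this integer, and so has
norm $O(H^{2rg})$. These tuples therefore contribute
$O(H^{2r}H^{2rg}D^{1/2+\eps})=O(D)$ in all, which proves (\ref{moment}).

Let ${\mathcal X}=\{x\in M_2(\R^g):\det x=\Delta/X\}$, and note that
$\|x^{-1}\|\ll\|x\|$ on ${\mathcal X}$. For $Z\ge1$, say that
$V:{\mathcal X}\to\R$ has \emph{size at most $Z$} if
$$
|V(x)|\le Z,\qquad|V(x)-V(x')|\le Z\|x-x'\|,\qquad V(x)=0\ \text{ for }\|x\|>Z.
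$$
For such a $V$, and real numbers $A,B>0$ with $AB=X$, consider
$$
S=\sum_{M\in{\mathcal M}}\kappa(M)\,V\big(M\,\diag(A^{-1},B^{-1})\big).
$$
Replacing $M$ by $M^*$ and $V(x)$ by $V(x^*)$ exchanges $A$ and $B$, so we may
assume that $A\le B$. Put
$$
f(x)=\sum_{\tau\in\Gamma}V(\tau x),\qquad x_t=M_t\,\diag(A^{-1},B^{-1}),\qquad
u(s)=\mat1{sA/B}01.
$$
Then $S=\sum_{t\bmod\Delta}\psi(t)f(x_t)$ and $x_{t+s}=x_tu(s)$. Shifting $t$
gives
\begin{equation}\label{shift}
HS=\sum_{t\bmod\Delta}\ \sum_{s=1}^H\psi(t+s)f(x_tu(s)).
\end{equation}

We next approximate the sequences $(f(x_tu(s)))_{1\le s\le H}$ by a small number
of patterns. If $V(\tau x)$ and $V(\tau'x)$ are both non-zero, then
$\|\tau'\tau^{-1}\|\ll Z^2$. So the sum defining $f(x)$ has $O(Z^{8g})$ non-zero
terms, and $f\ll Z^{8g+1}$. As $\|u(s)^{\pm1}\|\le H$, the sequence attached to
$t$ is zero unless $\Gamma x_t$ meets a ball $\|y\|\ll ZH$ in ${\mathcal X}$. Let
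$y,y'$ lie in this ball, with $\|y-y'\|\le H^{-4}$, and let $u=u(s)$. If
$V(\tau yu)\ne0$, then
$$
\|\tau y'u-\tau yu\|=\|(\tau yu)\,u^{-1}y^{-1}(y'-y)u\|\ll Z^2/H,
$$
and the same holds by symmetry if $V(\tau y'u)\ne0$. Hence
$$
f(yu(s))-f(y'u(s))\ll Z^{8g+3}/H,\qquad 1\le s\le H.
$$
Choose an $H^{-4}$-dense subset of the ball with $O((ZH^5)^{4g})$ elements $y$.
Let ${\mathcal C}$ consist of their sequences $(f(yu(s)))_s$ and the zero
sequence. For every $t$, the sequence $(f(x_tu(s)))_s$ is then uniformly within
$O(Z^{8g+3}/H)$ of some $c\in{\mathcal C}$. By (\ref{shift}), H\"older's
inequality and (\ref{moment}),
\begin{align*}
H|S|&\ll\sum_t\max_{c\in{\mathcal C}}\Big|\sum_sc_s\psi(t+s)\Big|+Z^{8g+3}D\\
&\le D^{1-1/(2r)}\Big(\sum_{c\in{\mathcal C}}\sum_t
\Big|\sum_sc_s\psi(t+s)\Big|^{2r}\Big)^{1/(2r)}+Z^{8g+3}D\\
&\ll Z^{8g+1}(ZH^5)^{1/20}DH^{1/2}+Z^{8g+3}D.
\end{align*}
Dividing by $H$, we reach the estimate we need.

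\begin{proposition}\label{prop:horo}
Uniformly for $A,B>0$ with $AB=X$, and for $V$ of size at most $Z$,
$$
\sum_{M\in{\mathcal M}}\kappa(M)\,V\big(M\,\diag(A^{-1},B^{-1})\big)
\ll Z^{8g+3}DH^{-1/4}.
$$
\end{proposition}

\section{Averages of the class numbers of pairs}\label{s:4}

We now estimate $\sum_nR(n)\Phi(n/\Delta)$, over $n\ne0,-\Delta$, for a function
$\Phi(x)=\prod_j\Phi_j(x_j)$ with $\int_{\R^g}\Phi=0$. We assume of each factor
that
\begin{equation}\label{test}
\begin{gathered}
\Phi_j\text{ is real and $C^1$ on $\R\setminus\{0,-1\}$, with bounded support,}\\
\Phi_j'(x)\ll|x(x+1)|^{-1},\qquad\Phi_j=0\text{ on $(-1,0)$ if }\Delta_j<0.
\end{gathered}
\end{equation}
Then $\Phi_j(x)\ll1+\big|\log|x(x+1)|\big|$. Only admissible $n$ with $\|n\|\ll X$
contribute. For these, $R(n)\ll D^\eps$ by Proposition \ref{prop:pairs} and the
divisor bound. Also $\Phi(n/\Delta)\ll D^\eps$, because $x=n/\Delta$ is bounded
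and $|N(x(x+1))|\ge D^{-2}$.

We first remove the singularities of $\Phi$. Put
$$
P=H^{1/(400g^2)},\qquad\Psi(x)=\Phi(x)\prod_j\theta\big(Px_j(x_j+1)\big),
$$
where $\theta(y)=\min(1,\max(0,|y|-1))$. Then $\Psi\ll D^\eps$, the Lipschitz
constant of $\Psi$ on $\R^g$ is $O(PD^\eps)$, and $\int\Psi\ll D^\eps/P$. The $n$
with $\Psi(n/\Delta)\ne\Phi(n/\Delta)$ lie in $O(1)$ boxes with one side $X/P\ge1$
and the other sides $X$, so there are $O(D/P)$ of them. Hence
\begin{equation}\label{cut}
\sum_nR(n)\Phi(n/\Delta)=\sideset{}{'}\sum_{M\in{\mathcal M}}w(M)\Psi(bc/\Delta)
+O(D^{1+\eps}/P),
\end{equation}
where matrices with $abcd=0$ contribute nothing.

Let $\rho(y)=\theta(P^{2g}N(y)/D)$. When $\Psi(bc/\Delta)\ne0$ we have
$|N(abcd)|\ge D^2P^{-g}$, so at least one of $\rho(ab)$, $\rho(cd)$ equals 1, and
$$
1=(1-\rho(ab))+(1-\rho(cd))+\rho(ab)\rho(cd).
$$
By the symmetry $M\mapsto M^*$, the sum on the right of (\ref{cut}) is therefore
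$2S_1+S_2$, where $S_1$ carries the extra factor $1-\rho(ab)$ and $S_2$ the extra
factor $\rho(ab)\rho(cd)$.

\smallskip
\noindent{\bf The sum $S_1$.} Fix $a,b\ne0$ with $v=|N(ab)|/D\le2P^{-2g}$. The
matrices in ${\mathcal M}$ with top row $(a,b)$, if there are any, form
$|N(\gcd(a,b))|$ orbits under left multiplication by $\mat10\O1$. On each orbit
$w$ is constant, and $bc/\Delta$ runs through a translate of the lattice
$(ab/\Delta)\O$. This lattice has covolume $\asymp v$ and a fundamental cell of
diameter $O(v^{1/g})=O(P^{-2})$. Comparing sum and integral, we see that the orbit
contributes
$$
\ll v^{-1}\Big(\Big|\int\Psi\Big|+P^{-2}\cdot PD^\eps\Big)\ll v^{-1}D^\eps/P.
$$
It follows that
$$
S_1\ll\frac{D^{1+\eps}}P\sideset{}{'}\sum_{0<|N(ab)|\le D}
\frac{|N(\gcd(a,b))|}{|N(ab)|}\ll\frac{D^{1+\eps}}P(\log D)^3.
$$

\smallskip
\noindent{\bf The sum $S_2$.} The group $2^\Z\O^\times$ is discrete and cocompact
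in $(\R^\times)^g$. Dividing a wide bump function by the sum of its translates,
we obtain a smooth $\phi$, compactly supported in $(\R^\times)^g$, whose
translates under this group sum to 1. Then
$$
S_2=\sum_{A,A'\in2^\Z}\ \sum_{M\in{\mathcal M}}\kappa(M)\chi_\infty(ab)
\phi(a/A)\phi(b/A')\rho(ab)\rho(cd)\Psi(bc/\Delta),
$$
where $M$ now runs over all of ${\mathcal M}$. As $1\le|N(a)|,|N(b)|\ll D$, only
$O((\log D)^2)$ pairs $A,A'$ occur. Fix one, and put $B=X/A$ and $\lambda=A'/B$.
The inner sum is that of Proposition \ref{prop:horo} for the function
$$
V\mat abcd=\chi_\infty(ab)\phi(a)\phi(b/\lambda)\,\theta(P^{2g}N(ab))\,
\theta(P^{2g}N(cd))\,\Psi(Xbc/\Delta)
$$
on ${\mathcal X}$. Where $V\ne0$, we have $\|bc\|,\|ad\|\ll1$ and
$|N(ab)|,|N(cd)|\ge P^{-2g}$, as well as $|a_j|\asymp1$ and $|b_j|\asymp\lambda$.
Hence $P^{-2}\ll\lambda\ll P^2$, and all four entries are $O(P^2)$. On a ball of
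radius $O(P^2)$, the formula for $V$ is $O(D^\eps)$ and has Lipschitz constant
$O(P^{6g}D^\eps)$. So $V$ has size at most $P^{7g}$, and
$$
S_2\ll(\log D)^2P^{7g(8g+3)}DP^{-100g^2}\ll D/P.
$$

Since $P$ is of the order of a fixed positive power of $D$, these bounds combine
to give the next statement.

\begin{proposition}\label{prop:average}
There is a $\delta\in(0,\frac12)$, depending only on $g$, with the following
property. If the factors of $\Phi$ satisfy (\ref{test}) and $\int\Phi=0$, then
$$
\sum_{n\ne0,-\Delta}R(n)\Phi(n/\Delta)\ll D^{1-\delta}.
$$
\end{proposition}

\section{The integrals at the real places}\label{s:5}

The functions $\Phi_j$ arise as follows. By a \emph{kernel} we mean a smooth real
function $K(z,z')$ on $\HH\times\HH$ that depends only on the distance from $z$ to
$z'$ and vanishes when this is large. We write
$K(z,z')=K(\cosh{\rm dist}(z,z'))$ and $\int K=\int_\HH K(z,z')\,dz'$.

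In this section $q,q'$ are real forms with the same discriminant, which we scale
to be $\Delta=\pm1$. Define $n$ by (\ref{inv}), and suppose that
$x=n/\Delta\ne0,-1$. By (\ref{rel}) and the Skolem--Noether theorem, $x$ and
$\Delta$ determine the pair up to conjugation by $\PGL(2,\R)$, the isometry group
of $\HH$. They therefore determine
$$
\Phi_K(x)=\iint K(z,z')\,d\sigma_q(z)\,d\sigma_{q'}(z').
$$

\noindent{\bf Case (i):} Let $\Delta=-1$. The distance between the two points has
hyperbolic cosine $|1+2x|$, so $\Phi_K(x)=K(|1+2x|)$. The values $x\in(-1,0)$ do
not occur, and we put $\Phi_K=0$ there. Then (\ref{test}) holds, and
$\int\Phi_K=\frac1{2\pi}\int K$ by polar coordinates.

\smallskip
\noindent{\bf Case (ii):} Let $\Delta=1$. We may take $q=(0,1,0)$, whose geodesic
is the imaginary axis, and $q'=(1,1+2x,x(x+1))$. The distance from $iy$ to
$C_{q'}$ has hyperbolic sine $|y+x(x+1)/y|$. Hence
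$$
\Phi_K(x)=\int_0^\infty G\Big(y+\frac{x(x+1)}y\Big)\frac{dy}y,\qquad
G(u)=\int_\R K\big(\sqrt{1+u^2}\cosh s\big)\,ds.
$$
Here $G$ is smooth, even and compactly supported. Moreover $\int G=\int K$, since
$du\,ds$ is the area element in these coordinates about a geodesic. The integrand
for $\Phi_K$ vanishes unless $|x(x+1)|\ll y\ll1$, so differentiation under the
integral gives (\ref{test}). To compute $\int\Phi_K$, use the evenness of $G$ to
integrate over all $y\ne0$, and substitute
$$
1+2x=\sqrt{1+u^2}\cos\vartheta,\qquad2y=u+\sqrt{1+u^2}\sin\vartheta.
$$
Then $y+x(x+1)/y=u$ and $dx\,dy/|y|=\frac12du\,d\vartheta$, whence
$\int\Phi_K=\frac\pi2\int K$.

\smallskip
We record what the two cases have in common.

\begin{lemma}\label{lemma:real}
For every kernel $K$, the function $\Phi_K$ satisfies (\ref{test}). If
$\int K=0$, then $\int\Phi_K=0$.
\end{lemma}

\section{Mean square estimates and proof of Theorem \ref{main}}\label{s:6}

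We begin with the size of $m_\Delta$. Each $q\in W_\Delta$ makes $\O^2$ an
$\O_L$-module, and in this way the $\PGL(2,\O)$-classes in $W_\Delta$ correspond
to the ideal classes of $L$. The group $\Gamma/\{\pm1\}$ has index
$[\O^\times:\O^{\times2}]=2^g$ in $\PGL(2,\O)$, so there are $\asymp h_L$ classes
under $\Gamma$. The stabilizer $\Gamma_q$ is the group $U$ of units of $L$ of
relative norm 1, whose torsion is $\{\pm1\}$ for large $D$. A unit $\eta\in U$
translates the geodesic factors of $C_q$ by $2\log|\eta_j|$. The logarithmic
images of $U$ and $\O^\times$ are orthogonal, and $\O^\times U$ has index at most
$2^g$ in $\O_L^\times$. So $\Gamma_q\backslash C_q$ is compact, of volume
$\asymp{\rm Reg}_L$, and (B) gives
\begin{equation}\label{mass}
m_\Delta\asymp h_L{\rm Reg}_L\gg D^{1/2-\eps}.
\end{equation}

Given kernels $k_1,\ldots,k_g$, put $k(z,z')=\prod_jk_j(z_j,z_j')$ and
$$
k_q(z)=\int k(z,z')\,d\sigma_q(z'),\qquad E_k=\sum_{q\in W_\Delta}k_q.
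$$
The function $E_k$ is smooth and compactly supported on $Y$. For $\varphi$
continuous on $Y$, unfolding gives
\begin{equation}\label{unfold}
\int_Y\varphi E_k\,dz=\int_Y(k*\varphi)\,d\nu_\Delta,\qquad
(k*\varphi)(z)=\int_{\HH^g}k(z,z')\varphi(z')\,dz'.
\end{equation}

Now expand $\int_YE_k^2$ as a sum over pairs $q,q'$. The $k_q$ are uniformly
bounded, so the pairs $q'=\pm q$ contribute $O(m_\Delta)$, by (\ref{unfold})
applied to $|k|$ and $\varphi=1$. Every other pair generates $M_2(F)$, and so has
trivial stabilizer in $\PGL(2,\O)$. If its invariant is $n$, then
$$
\int_{\HH^g}k_qk_{q'}\,dz=\Phi(n/\Delta),\qquad
\Phi(x)=\prod_j\Phi_{k_j*k_j}(x_j).
$$
Unfolding once more, we obtain
$$
\int_YE_k^2\,dz=2^g\sum_{n\ne0,-\Delta}R(n)\Phi(n/\Delta)+O(m_\Delta).
$$
As $\int k_j*k_j=(\int k_j)^2$, Lemma \ref{lemma:real} and Proposition
\ref{prop:average} yield the following bound.

\begin{proposition}\label{prop:variance}
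If one of the kernels $k_j$ has integral zero, then
$$
\|E_k\|_2^2\ll m_\Delta+D^{1-\delta}.
$$
\end{proposition}

To prove Theorem \ref{main}, take every $k_j$ non-negative with integral 1. Then
$\int_YE_k\,dz=m_\Delta$. Moreover $\nabla^2E_k$ is a sum of $g$ functions of the
same kind as $E_k$, in each of which one $k_j$ is replaced by the kernel
$\nabla^2k_j$, which has integral zero. By (C), Proposition \ref{prop:variance}
and (\ref{mass}),
$$
\Big\|\frac{E_k}{m_\Delta}-\frac1{\Vol(Y)}\Big\|_2^2
\ll\frac{m_\Delta+D^{1-\delta}}{m_\Delta^2}\ll D^{-\delta+\eps}.
$$
Let $\varphi$ be continuous and compactly supported on $Y$. By (\ref{unfold}) and
the Cauchy--Schwarz inequality,
$$
\lim_{D\to\infty}\frac1{m_\Delta}\int_Y(k*\varphi)\,d\nu_\Delta
=\int_Y\varphi\,d\mu_g.
$$
As the supports of the $k_j$ shrink, $k*\varphi$ tends uniformly to $\varphi$, so
the same limit holds with $\varphi$ in place of $k*\varphi$. Since
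$\nu_\Delta/m_\Delta$ and $\mu_g$ are probability measures, this is weak
convergence. In particular $\nu_\Delta(\Omega)/m_\Delta\to\mu_g(\Omega)$ for every
Borel set $\Omega\subset Y$, bounded or not, whose boundary has measure zero. This
proves Theorem \ref{main}.\qed

\end{document}
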